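# The Cameron–Praeger conjecture beyond Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Praeger conjectured that there is no non-trivial block-transitive $6$-$(v,k,\lambda)$ design. This is known for $\lambda=1$. We prove it for all $\lambda\le 20$. We show that all but finitely many counterexamples satisfy $\lambda>v^{7/10-\varepsilon}$, so each $\lambda$ admits only finitely many. With no restriction on $k$ or $\lambda$, we show that counterexamples can exist for only $O(X^{23/24+\varepsilon})$ values $v\le X$.

## 1. Introduction

A $6$-$(v,k,\lambda)$ design is a set of $k$-subsets (blocks) of a $v$-set such that every $6$-subset lies in exactly $\lambda\ge1$ blocks. It is *non-trivial* if not every $k$-subset is a block. This forces $7\le k\le v-7$. Cameron and Praeger [2] conjectured in 1993 that no non-trivial $6$-design has a block-transitive group of automorphisms.

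**Previous results.** Huber [6] proved the conjecture for $\lambda=1$, except for the groups $P\Gamma L(2,p^e)$ with $p\in\{2,3\}$ and $e$ an odd prime power. Wang, Huang and Liu [10] recently removed these exceptions. For $\lambda>1$, the following cases are known to be impossible. We quote them as stated in [10, §1].

- $k\le100$ (Chen and Liu).
- $k\le 10000$ with an almost simple group (Tan, Liu and Chen).
- $\lambda=2$ and $k\mid v$ (Wang, Huang, Zhang and Liu).

These results do not settle any single value $\lambda\ge2$, even up to finitely many exceptions.

**New results.**

**Theorem A.** *There is no non-trivial block-transitive $6$-$(v,k,\lambda)$ design with $\lambda\le20$.*

**Theorem B.** *For every $\varepsilon>0$, all but finitely many non-trivial block-transitive $6$-$(v,k,\lambda)$ designs satisfy*
$$\lambda>v^{7/10-\varepsilon}.$$
*In particular, there are only finitely many for each $\lambda$, and only finitely many in total with $\lambda\le k$.*

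**Theorem C.** *For every $\varepsilon>0$, the number of $v\le X$ for which a non-trivial block-transitive $6$-$(v,k,\lambda)$ design exists, for any $k$ and $\lambda$, is $O_\varepsilon(X^{23/24+\varepsilon})$.*

The classification of $3$-homogeneous groups leaves about $X/\log X$ candidates $v\le X$. Theorem C proves the conjecture for almost all of them. We do not prove the full conjecture.

The orbit counting in Section 2 follows Cameron and Praeger, and the use of subfields follows Huber. Theorems A and B use Runge's method in two variables (compare [8]), with divisibility viewed as integrality on a blown-up plane, as in [3]. Theorem C combines the determinant method [1, 4] with auxiliary polynomials of the kind used for approximate common divisors [5].

## 2. Reduction to divisibility conditions

Write $(x)_t=x(x-1)\cdots(x-t+1)$, and let $\nu_p$ be the $p$-adic valuation. Throughout, $G$ is block-transitive on a non-trivial $6$-$(v,k,\lambda)$ design with $b$ blocks. For $t\le 6$, each $t$-set lies in $\lambda_t=b\,(k)_t/(v)_t$ blocks.

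The complementary design has the same group and has index $\lambda(v-k)_6/(k)_6$. To bound $\lambda$ from below or to restrict $v$, we may therefore **assume $7\le k\le v/2$**.

We use the following known results.

**(R1)** $G$ is $3$-homogeneous [2]. By the classification of such groups (see [6, §3.3]), and since $v\ge14$, one of the following holds:

- $G\ge A_v$;
- $G$ has socle $M_v$ with $v\in\{22,23,24\}$;
- $v=2^d$ and $G\le AGL(d,2)$, with equality if $d\ge6$;
- $v=q+1$ and $PSL(2,q)\le G\le P\Gamma L(2,q)$.

**(R2)** $b\ge\binom v3$ (Ray-Chaudhuri and Wilson [9]).

**(R3)** For $n\ge5$, the simple group $GL(n,2)$ has no proper subgroup of index less than $2^n-1$ [7, Theorem 5.2.2].

**(R4)** If $G$ is almost simple, then $k>10000$ (Tan, Liu and Chen; see [10, §1]). This is used only for Theorem A.

**(R5)** An absolutely irreducible plane curve of degree $d\ge2$ has $O_{d,\varepsilon}(N^{1/d+\varepsilon})$ integer points in a square of side $N$ (Bombieri and Pila [1]). This is used only for Theorem C.

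Let $\mathcal O$ be a $G$-invariant family of $t$-sets, with $t\le6$. All blocks contain the same number of members of $\mathcal O$, so double counting gives
$$|\mathcal O|\,(k)_t/(v)_t\in\mathbb Z. \tag{1}$$

**Lemma 1.** *Either $v=q+1$ and $PSL(2,q)\le G\le P\Gamma L(2,q)$, or $v=2^d$ with $d\ge8$ and $\lambda\ge v/8-1\ge31$.*

*Proof.* If $G\ge A_v$, the design is trivial. In the Mathieu cases, $19$ divides $b=\lambda(v)_6/(k)_6$ but not $|G|$, which is impossible.

In the affine case, (1) applied to the affine planes gives $(v-3)\mid\binom k4$. For $d=4,5,6,7$ we have $v-3=13,29,61,125$, and this contradicts $k\le v/2$. So $d\ge8$, $G=AGL(d,2)$ and $k>8$.

Fix a $3$-dimensional subspace $E$ of $V=\mathbb F_2^d$ and a $6$-set $S\subset E$. For each complement $U$ of $E$, the group $GL(U)$, acting trivially on $E$, permutes the $\lambda$ blocks containing $S$. If $\lambda<2^{d-3}-1$, it fixes each of them, by (R3).

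Two vectors with distinct non-zero images in $V/E$ lie in a common complement. Hence the groups $GL(U)$ generate a group transitive on $V\setminus E$. A block containing $S$ meets $V\setminus E$, so it contains $V\setminus E$. This contradicts $k\le v/2$. ∎

The affine case thus satisfies the bounds in all three theorems. **From now on $v=q+1$, where $q=p^e\ge13$, and $G\le\Gamma:=P\Gamma L(2,q)$.** Put
$$A=\frac{(k)_4}{v-3},\qquad B=\frac{(k)_5}{(v-3)(v-4)},\qquad C=\frac{(k)_6}{(v-3)(v-4)(v-5)}.$$
With $c=b/(v)_3$, we have $c\ge 1/6$ by (R2). Therefore
$$\lambda_4=cA,\qquad \lambda_5=cB,\qquad\lambda=cC,\qquad C\le6\lambda. \tag{2}$$

**Lemma 2.** *Let $\sigma$ be the least common denominator of $A,B,C$.*

(a) *Either $\sigma=1$, or $\sigma$ is an odd prime $s$ and one of the following holds for some $u\ge1$: $p=3$ and $e=s^u$; or $p=2$ and $e\in\{s^u,2s^u\}$. In particular, $\sigma\le\log_2v$.*

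(b) *$A$ is an integer unless $p=2$ and $e=s^u$.*

(c) *We always have $\nu_2(A)\ge1$. If $q$ is odd, then $\nu_2(A)\ge3$ and $\nu_2(C)\ge2$. If $p=3$, then $\nu_3(A)\ge1$, $\nu_3(B)\ge0$ and $\nu_3(C)\ge1$.*

*Proof.* Write $A_4,A_5,A_6$ for $A,B,C$. Since $|\Gamma|=e\,(v)_3$, applying (1) to the $\Gamma$-orbit of a $t$-set $S$ gives
$$eA_t/|\Gamma_S|\in\mathbb Z. \tag{3}$$

Note that $24\mid(k)_4$ and $720\mid(k)_6$. The factors in the denominators are $q-2$, $q-3$ and $q-4$.

- If $p=2$, then $\nu_2(q-2)=1$ and $\nu_2(q-4)=2$.
- If $q\equiv1\pmod4$, then $\nu_2(q-3)=1$.
- If $q\equiv3\pmod 4$, then $e$ is odd. A $6$-set $\{0,\infty,\pm1,\pm a\}$ is fixed by the four-group generated by $z\mapsto-z$ and $z\mapsto a/z$. So (3) gives $\nu_2(B)\ge0$ and $\nu_2(C)\ge2$.
- If $p=3$, then $\nu_3(q-3)=1$.

These facts prove (c) and show that $\sigma$ is odd.

If $f\mid e$ and $p^f+1\ge t$, choose $S$ in the projective line over $\mathbb F_{p^f}$. Then $\Gamma_S$ contains a group of field automorphisms of order $e/f$, so $fA_t\in\mathbb Z$.

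For $p\ge5$, taking $f=1$ gives $\sigma=1$. For $p=3$, we get $A\in\mathbb Z$, and $\sigma$ divides every prime divisor of $e$. For $p=2$, $\sigma$ divides every divisor $f\ge3$ of $e$, and $A\in\mathbb Z$ if $e$ is even (take $f=2$). This proves (a) and (b). ∎

## 3. Proof of Theorem A

Suppose $\lambda\le20$. Put
$$x=k-5,\qquad y=v-5,\qquad g=\gcd(x,y),\qquad\theta=C^{1/3}.$$
By (R4), $x\ge9996$. By (2), $\sigma^{-1/3}\le\theta\le120^{1/3}<4.933$. Since $\lambda y=\lambda_5x$ and $Cy=Bx$,
$$x/g\ \text{ divides both }\lambda\text{ and }\sigma C. \tag{4}$$
So $g$ is large. We construct a small non-zero multiple of $g$.

### Step 1. An identity

Define
$$R=\frac{T}{x(x+1)},\quad\text{where } T=A+12y-48x-60,\qquad\text{and}\qquad W=2C(R-29)+2160.$$
Let $Q=x^3+14x^2+71x+154$ and $Q_1=x^3+13x^2+58x+96$. Then
$$A(y+2)=120+xQ=24+(x+1)Q_1,\qquad B(y+1)=A(x+1),\qquad Cy=Bx.$$
The first relation gives
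$$2T=x(Q-96)-(A-24)y=Ay(y+1)+(x+1)\big((1-y)Q_1-96\big).$$
Substitute these two expressions into $2CR=2CT/x-2CT/(x+1)$. The result is
$$2CR=C\big(Q+(y-1)Q_1\big)-(A-24)B-A^2x. \tag{5}$$
Put $E=yQ_1+x(x+13)$, which is an even integer. Then
$$W=CE-A^2x-(A-24)B+2160. \tag{6}$$
Now use $B=A+(Ax-By)$, $A(A-24)-2160=(A-60)(A+36)$ and $2(A-60)=xQ-Ay$. This gives
$$W=CE-A^2x-(A-24)(Ax-By)-(xQ-Ay)\big(\tfrac A2+18\big). \tag{7}$$

Let $\tau=\sigma$ if $A\in\mathbb Z$, and $\tau=\sigma^2$ otherwise. By (7), $\tau W$ is an integer combination of $x$ and $y$, so $g\mid\tau W$.

If $q$ is odd, then $g$ is odd, and $8\mid\tau W$ by (6) and Lemma 2(c). If $p=3$, then also $3\nmid g$ and $3\mid \tau W$. Thus
$$g\mid\tau W;\qquad 8g\mid\tau W\ \text{ if $q$ is odd};\qquad 24g\mid\tau W\ \text{ if }p=3. \tag{8}$$

### Step 2. $W$ is small

Put $z=x(x+5)$. Then $\theta^3y(y+1)(y+2)=z(z+4)(z+6)$, and so
$$z<\theta(y+1),\qquad\theta y<z+4. \tag{9}$$
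Hence $|\theta y-z|<5$. Also $A=\theta(x+4)(x+5)\cdot\frac{z+6}{\theta(y+2)}$, where the last factor is within $8/z$ of $1$. Therefore
$$\left|R-\theta-\frac{12}\theta-\frac{8\theta+48/\theta-48}{x+1}\right|\le\frac{30\theta+60/\theta+60}{x^2}. \tag{10}$$
Multiplying by $\theta^3$ and using $\theta<5$, we obtain
$$|W/2-f(\theta)|<0.2,\qquad\text{where } f(\theta)=\theta^4-29\theta^3+12\theta^2+1080. \tag{11}$$
On $[0,1]$ we have $1000<f<1081$. On $[1,5]$ the function $f$ decreases, with $f(4)=-328$ and $f(120^{1/3})>-1517$. So $|W|\le3040$.

### Step 3. $W$ is not zero

Suppose first that $A\notin\mathbb Z$. Then $\nu_s(A)=-1$ and $s\mid y+2$. So $s\nmid y(y+1)$, and $CR=AT/(y(y+1))$ has $s$-adic valuation $-2$. Since $\nu_s(C)\ge-1$, we get $\nu_s(W)=-2$, and $W\ne0$.

Suppose next that $A\in\mathbb Z$ and $W=0$. By (11), $3.657<\theta<3.659$. Then (10) gives $6.9378<R<6.9386$, so
$$\tfrac3{49}<7-R<\tfrac1{16}.$$
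These two fractions are Farey neighbours, so $R$ has denominator at least $65$. But multiplying (5) by $c$ and using (2) shows that $2\lambda R\in\mathbb Z$. As $2\lambda\le40$, this is a contradiction.

### Step 4. Reduction to a short list

By (4), (8) and Steps 2 and 3,
$$x\le7600\ \ (p\ge5),\qquad x\le2534\,\sigma\ \ (p=3),\qquad x\le60800\,\tau\ \ (p=2). \tag{12}$$
As $x\ge9996$, this excludes $p\ge5$. It also excludes $p=3$ with $\sigma=1$. From (9) and $x\ge 9996$ we further obtain
$$q>2\cdot10^7,\qquad k<2.3\sqrt q,\qquad q-4<k^2/\theta\le\sigma^{1/3}k^2. \tag{13}$$

Combine (12), (13) and Lemma 2. For $p=3$ they leave only $e\in\{17,19\}$. For $p=2$ they give $e\ge25$ and the following possibilities.

- If $\sigma=1$, then $e\le31$.
- If $e=2s^u$, then $2^e-4<s^{1/3}(60800s+5)^2$, so $e\in\{26,34,38\}$.
- If $e=s^u$, then $2^e-4<s^{1/3}(60800s^2+5)^2$, so $e\le31$ or $e\in\{37,41,43,47,53\}$.

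### Step 5. The remaining fields

*The case $q=3^{19}$.* Here $19C$ is a multiple of $12$, $g\le19|W|/24$, and $k>34091\sqrt\theta$.

If $19C=12$, then (4) gives $x\le12g\le28880$, whereas $k>31500$.

If $19C\ge24$, then $k>35400$, so $x\le20g$ forces $|W|>2230$. By Step 2 this requires $\theta>4$. Then $k>68000$, contrary to (12).

*The other cases.* Any prime $P>53$ dividing $(q-2)(q-4)$ divides $(k)_6$, because $\sigma C\in\mathbb Z$ and $\sigma\le53$. So $k=aP+i$ with $0\le i\le5$ and $1\le a<2.3\sqrt q/P$. If $P'$ is a second such prime, then $aP$ is within $5$ of a multiple of $P'$.

For the following fields there is a prime $P>2.3\sqrt q$, which is impossible. The entries for even $q$ are standard prime factors of Mersenne numbers, and $3^{17}-2=29\cdot47\cdot94747$.

| $q$ | $3^{17}$ | $2^{25}$ | $2^{28},2^{29}$ | $2^{34}$ | $2^{38}$ | $2^{43}$ |
|---|---|---|---|---|---|---|
| $P$ | 94747 | 178481 | 262657 | 599479 | 616318177 | 164511353 |

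For the rest we use two primes.

| $q$ | $P$ | $P'$ | $P\bmod P'$ | $a\le$ |
|---|---|---|---|---|
| $2^{26}$ | 1801 | 241 | 114 | 10 |
| $2^{27}$ | 8191 | 1801 | 987 | 3 |
| $2^{30},2^{31}$ | 2089 | 1103 | −117 | 51 |
| $2^{37}$ | 122921 | 127 | −15 | 6 |
| $2^{41}$ | 121369 | 61681 | −1993 | 28 |
| $2^{47}$ | 2796203 | 23311 | −1117 | 9 |
| $2^{53}$ | 131071 | 8191 | 15 | 1665 |

In every row but the last, no $aP$ in the stated range is within $5$ of a multiple of $P'$. For the third row, this follows from $117\cdot66\equiv1\pmod{1103}$.

In the last row only $a=546,1092,1638$ survive. The prime $11119$ divides $2^{51}-1$, and modulo $11119$ these values give $aP\equiv2882,5764,8646$. So they fail too. This proves Theorem A. ∎

## 4. Proof of Theorem B

Consider the grid of $15$ points
$$\mathcal G=\{(i,j): j\in\{3,4,5\},\ 0\le i\le j\}$$
in the $(k,v)$-plane. *Row $j$* consists of its points with second coordinate $j$. Put
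$$u_j=\frac{(k)_{j+1}}{v-j}\qquad(j=3,4,5).$$
For our designs, each $\sigma u_j$ is an integer.

**Proposition 3.** *Let $0<\alpha<37/60$. There are only finitely many integer pairs $(k,v)$ with $7\le k\le v^\alpha$ for which $u_3,u_4,u_5$ have a common denominator at most $\log_2v$.*

This implies Theorem B. Indeed, $\lambda\ge(k)_6/(6v^3)$ by (R2), and $6\cdot\frac{37}{60}-3=\frac7{10}$. The same inequality holds without the assumption $k\le v/2$. It shows that $\lambda\le k$ implies $\lambda\le k=O(v^{3/5})$, which gives the last assertion of the theorem.

Runge's method will confine the solutions to a curve. The next lemma rules out every curve that could carry infinitely many of them.

**Lemma 4.** *Let $Z$ be an irreducible complex plane curve with smooth projective model $\tilde Z$. Suppose that the coordinate functions $k,v$ on $\tilde Z$ have degrees $m,n\ge1$ and proportional polar divisors. Suppose also that every pole of $u_3,u_4,u_5$ is a pole of $v$. Then $m/n\notin[\frac12,\frac{37}{60})$.*

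*Proof.* Suppose $\frac12\le m/n<\frac{37}{60}$.

**Multiplicities.** Let $Q\in\tilde Z$ satisfy $v(Q)=j\in\{3,4,5\}$. Since $u_j$ is regular at $Q$, we have $k(Q)=i\in\{0,\dots,j\}$ and $\operatorname{ord}_Q(k-i)\ge\operatorname{ord}_Q(v-j)$. So the multiplicity of $Z$ at $(i,j)$ is
$$\mu_{ij}=\sum_{Q\mapsto(i,j)}\operatorname{ord}_Q(v-j).$$
Set $\mu_{ij}=0$ for $i>j$. For $0\le i\le5$ put
$$s_i=\mu_{i3}+\mu_{i4}+\mu_{i5},\qquad w_i=\mu_{i5}-\mu_{i3},\qquad d_i=\mu_{i3}-2\mu_{i4}+\mu_{i5}.$$
Then $\sum_i\mu_{ij}=n$ for each $j$. Also $d_i\le s_i\le m$ and $d_i\equiv s_i\pmod3$.

**Traces.** The trace of $k^l$ from $\mathbb C(Z)$ to $\mathbb C(v)$ is a polynomial in $v$ of degree at most $lm/n$. Its value at $v=j$ is $\sum_i i^l\mu_{ij}$. It is constant for $l\le1$ and has degree at most $1$ for $l\le3$. Hence
$$\sum_i w_i=\sum_i iw_i=0,\qquad\sum_i i^ld_i=0\quad(0\le l\le3). \tag{14}$$

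**Genus.** The equation $H(K,V)$ of $Z$ can be taken monic of degree $n$ in $K$, and its monomials $K^aV^b$ satisfy $am+bn\le mn$. So the differential $dv/H_K(k,v)$ has total order at most $(n-1)m-(n+1)$ at the poles of $v$.

Over an affine point $P$ of multiplicity $\mu$, its total order is $-2\delta_P\le-\mu(\mu-1)$, where $\delta_P$ is the delta invariant. A canonical divisor has degree at least $-2$. Therefore $\sum\mu_{ij}(\mu_{ij}-1)\le(n-1)(m-1)$, that is,
$$\sum\mu_{ij}^2\le mn+2n-m+1. \tag{15}$$

**A lower bound.** Write $x=\mu_{44}$, $y=\mu_{45}$, $z=\mu_{55}$, $\rho=x+y+z$ and $\delta=d_4=y-2x$. Solving (14) gives
$$d_0=\delta+4z,\quad d_1=-4\delta-15z,\quad d_2=6\delta+20z,\quad d_3=-4\delta-10z. \tag{16}$$
It also gives $\sum_{i\le3}w_i=-(y+z)$ and $\sum_{i\le3}(2i-3)w_i=-(5y+7z)$.

For $i\le3$ use the identity $\sum_j\mu_{ij}^2=s_i^2/3+w_i^2/2+d_i^2/6$. Apply Cauchy–Schwarz to $(s_0,\dots,s_3)$. Apply Bessel's inequality to $(w_0,\dots,w_3)$, with the orthogonal vectors $(1,1,1,1)$ and $(-3,-1,1,3)$. We obtain $\sum\mu_{ij}^2\ge(3n-\rho)^2/12+\Phi$, where
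$$\Phi=x^2+y^2+z^2+\frac{(y+z)^2}8+\frac{(5y+7z)^2}{40}+\frac{69\delta^2+448\delta z+741z^2}6 .$$
Expanding gives
$$60\Phi-42\rho^2=2778x^2+753y^2+7509z^2-2844xy-9044xz+4516yz.$$
This form is positive definite, since its leading principal minors are $2778$, $69750$ and $1396050$. So $\Phi\ge0.7\rho^2$.

Put $t=3n-4m$ and $h=\sum_{i\le3}(m-s_i)\ge0$, so that $\rho=t+h$. Comparing the lower bound with (15) gives
$$2.1\,t^2+(4.2\,t-2m)h+2.35\,h^2\le m(t+5)+2t+3. \tag{17}$$
Our assumption on $m/n$ says $t/2\le m<37t/32$. So (17) forces $t\le8$. Also $3\mid t+m$. Checking these few pairs in (17) leaves two cases.

**Case 1: $h=0$ and $(t,m)\in\{(2,1),(3,3),(5,4),(6,6),(7,8)\}$.**

Here $d_i\equiv m\pmod3$ for $i\le3$. By (16), $3\mid d_0+d_3$, so $3\mid m$. Thus $\rho=t=m\in\{3,6\}$ and $n=5m/3$. Again by (16), $3$ divides $z$ and $\delta$.

We have $10z=2d_2+3d_3\le5m$. If $z\neq0$, then $m=6$ and $z=3$. This gives $\delta\ge-6$ and $d_2\ge24>m$, which is impossible. So $z=0$. Now $6\delta\le m$ and $-4\delta\le m$ force $\delta=0$. Hence $s_4=m$ and $w_4=y=2m/3>0$.

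The trace of $v$ from $\mathbb C(Z)$ to $\mathbb C(k)$ is a polynomial in $k$ of degree at most $n/m<2$. For $0\le i\le4$ we have $s_i=m$, so its value at $k=i$ is $\sum_j j\mu_{ij}=4m+w_i$. Thus $w_i$ is an affine function of $i$ for $0\le i\le4$. Since $w_5=z=0$, (14) gives $\sum w_i^2=0$. This contradicts $w_4>0$.

**Case 2: $h=1$ and $t=m=3$.**

Here $\rho=4$ and $s_4\le3$, so $z\ge1$. As $10z=2d_2+3d_3\le15$, we have $z=1$. Then $d_2,d_3\le3$ force $\delta=-3$, so $d_0=1$. Hence $s_0=1$ and $h\ge2$, a contradiction. ∎

*Proof of Proposition 3.* **An auxiliary polynomial.** Let $D$ be a large integer and put $(m_3,m_4,m_5)=(15D,12D,10D)$. We seek a non-zero $F\in\mathbb Z[K,V]$ such that:

- its monomials $K^aV^b$ satisfy $\alpha a+b\le37D-1$;
- it has multiplicity at least $m_j$ at each point of row $j$ of $\mathcal G$.

There are $37^2D^2/(2\alpha)+O(D)$ unknown coefficients. The number of linear conditions is
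$$\tfrac12(4\cdot15^2+5\cdot12^2+6\cdot10^2)D^2+O(D)=\tfrac12\cdot37\cdot60\,D^2+O(D).$$
Since $\alpha<37/60$, such an $F$ exists for large $D$. Fix $D$ and $F$.

In $\mathbb Q[K,V]$, the ideal $I_j=(V-j,(K)_{j+1})$ is the product of the pairwise comaximal ideals of the points of row $j$. So $F\in I_j^{m_j}$, and $F/(V-j)^{m_j}\in\mathbb Q[K,V,u_j]$. Partial fractions in $V$ then give
$$\frac{F}{\prod_j(V-j)^{m_j}}\in\mathbb Q[K,V,u_3,u_4,u_5].$$
At a solution $(k,v)$, this function takes a rational value of size $O(1/v)$ with denominator at most $(\log v)^{O(1)}$. So $F(k,v)=0$ once $v$ is large.

**Solutions on a curve.** Suppose there are infinitely many solutions. Then infinitely many lie on one $\mathbb Q$-irreducible component $Z$ of $F=0$. Having infinitely many rational points, $Z$ is absolutely irreducible. Discard its singular points. Passing to a subsequence, the solutions converge on $\tilde Z(\mathbb C)$ to a pole $Q_\infty$ of $v$. Let $\Sigma$ be the Galois orbit of $Q_\infty$.

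We claim that all poles of $k,v,u_3,u_4,u_5$ lie in $\Sigma$. Suppose that $Q'\notin\Sigma$ is such a pole. By Riemann–Roch there is a non-zero $\varphi\in\mathbb Q(Z)$ that vanishes at $Q_\infty$ and has poles only at conjugates of $Q'$.

The function $\varphi$ is regular wherever the five functions are all regular. Hence it is integral over $\mathbb Q[k,v,u_3,u_4,u_5]$. So its values at our solutions have denominators at most $(\log v)^{O(1)}$. These values have size $O(v^{-1/n})$, where $n=\deg v$. Therefore $\varphi$ has infinitely many zeros, which is absurd. This proves the claim.

The numbers $v-3,v-4,v-5$ have pairwise gcd at most $2$. So our solutions satisfy $(k)_6\gg v^3/\log v$, and $k$ is non-constant on $Z$. Each of $k$ and $v$ has the same pole order at all points of $\Sigma$, so their polar divisors are proportional. With $m=\deg k$, we have
$$\frac mn=\lim\frac{\log k}{\log v}\in\big[\tfrac12,\alpha\big].$$
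This contradicts Lemma 4. ∎

## 5. Proof of Theorem C

Only $O(\sqrt X)$ values $v\le X$ have $v=2^d$, or $v-1=p^e$ with $e\ge2$. So we may assume that $q$ is prime. Then $\sigma=1$, and $(v-j)\mid(k)_{j+1}$ for $j=3,4,5$.

For each $v$ that occurs, choose one value of $k$, and call $(k,v)$ a *solution*. Choose also factorisations
$$v-j=\prod_{i=0}^j g_{(i,j)},\qquad g_{(i,j)}\mid k-i .$$
Thus $(k,v)\equiv P\pmod{g_P}$ for every $P\in\mathcal G$. In particular, $\gcd(g_P,g_{P'})\le5$ for $P\ne P'$.

Suppose the theorem is false. Then for some $\varepsilon>0$ and a sequence $X\to\infty$, more than $X^{23/24+\varepsilon}$ solutions have $X<v\le2X$. Restrict each $g_P$ to a dyadic interval, which loses a factor $O(\log^{15}X)$, and pass to a subsequence of the $X$. We may then assume that
$$g_P=X^{\alpha_P+o(1)}$$
for all remaining solutions, where the constants $\alpha_P\ge0$ sum to $1$ along each row. It suffices to show that at most $X^{23/24+o(1)}$ solutions remain.

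### Step 1. Choosing the factors to fix

*There are a subset $\mathcal T$ of one row and a number $r\in(0,1)$ such that, with*
$$\eta=1-\sum_{P\in \mathcal T}\alpha_P,\qquad S=\sum_{P\in\mathcal G\setminus \mathcal T}\alpha_P^2,$$
*we have $\eta\ge1/12$ and*
$$\frac{1-r^3}{1-r^2}<\frac32\,r\sqrt S+(1-\eta)\sqrt{1-r^2}. \tag{18}$$

Inequality (18) holds with $r=2/5$ if $\sqrt S\ge0.33+1.53\eta$. It holds with $r=3/5$ if $\sqrt S\ge\eta+\frac12$. By Cauchy–Schwarz, any two rows contribute at least $\frac15+\frac16=\frac{11}{30}$ to $\sum\alpha_P^2$.

Suppose some row has a subset whose $\alpha$-sum lies in $[\frac1{12},\frac16]$. Let $\mathcal T$ be its complement in that row. Then $\sqrt S>0.6>0.33+1.53\eta$, as required.

Otherwise no $\alpha_P$ lies in $[\frac1{12},\frac16]$. Moreover, in each row the entries below $\frac1{12}$ sum to less than $\frac1{12}$, since otherwise one of their partial sums would lie in that interval. Let $\eta=\alpha_{P_0}$ be the smallest entry exceeding $\frac16$. Let $\mathcal T$ be the row of $P_0$ with $P_0$ removed. Each of the other two rows contributes at least $\frac{11}{12}\eta$ to $S$, so
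$$S\ge\eta^2+\max\big(\tfrac{11}{30},\tfrac{11}6\eta\big).$$
For $\eta\le0.3$, this is at least $(0.33+1.53\eta)^2$. By convexity it suffices to check this at $\eta=0,\ 0.2,\ 0.3$. For $\eta\ge0.3$, it is at least $(\eta+\frac12)^2$. This completes Step 1.

Now divide the solutions into *classes* according to the values of $(g_P)_{P\in \mathcal T}$. There are at most $X^{1-\eta+o(1)}$ classes.

### Step 2. Each class lies on a curve of bounded degree

Let $D$ be a large constant. For $P\notin \mathcal T$ put $m_P=\lfloor rD\alpha_P/\sqrt S\rfloor$. Requiring multiplicity at least $m_P$ at every such $P$ imposes at most $\kappa=r^2D^2/2+O(D)$ linear conditions on a polynomial.

Let $N=\lfloor(1-r^2)D^2/2\rfloor$. By counting dimensions, there are linearly independent $F_1,\dots,F_N\in\mathbb Z[K,V]$ that satisfy these conditions and have $\deg F_l\le\sqrt{2(l+\kappa)}$.

Take $N$ solutions $(k_h,v_h)$ from one class, with factors $g_{P,h}$, and put $\Delta=\det\big(F_l(k_h,v_h)\big)_{l,h}$. Summing the degrees gives
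$$|\Delta|\le X^{(1-r^3)D^3/3+O(D^2)+o(1)}. \tag{19}$$

We now find divisors of $\Delta$.

- For $P\notin \mathcal T$, column $h$ is divisible by $g_{P,h}^{m_P}$.
- For $P\in \mathcal T$, all $N$ points are congruent to $P$ modulo the same integer $g_P$. Expand the $F_l$ about $P$ and apply the Cauchy–Binet formula. This shows that $g_P^{\omega}\mid\Delta$, where $\omega$ is the least possible sum of the degrees of $N$ distinct monomials in two variables. We have $\omega=(1-r^2)^{3/2}D^3/3+O(D^2)$.

The factors belonging to any one solution have bounded pairwise gcds. Hence, if $\Delta\ne0$,
$$|\Delta|\gg_D\prod_{P\in \mathcal T}g_P^{\omega}\ \prod_{h}\prod_{P\notin \mathcal T}g_{P,h}^{m_P}=X^{\gamma D^3+O(D^2)+o(1)},$$
where
$$\gamma=\tfrac13(1-\eta)(1-r^2)^{3/2}+\tfrac12(1-r^2)\,r\sqrt S.$$

By (18), $\gamma>(1-r^3)/3$. For a sufficiently large fixed $D$ and all large $X$, this contradicts (19). So all these determinants vanish. Hence a non-zero linear combination of the $F_l$ vanishes on the whole class.

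### Step 3. Counting points on the curve

The solutions in one class are congruent to each other modulo $\operatorname{lcm}_{P\in \mathcal T}g_P=X^{1-\eta+o(1)}$. After translating and rescaling, they become integer points in a square of side $X^{\eta+o(1)}$. By (R5), each component of degree at least $2$ contains at most $X^{\eta/2+o(1)}$ of them.

Now consider a line containing at least two solutions. It has an equation $\ell(K,V)=0$ with integer coefficients of size $O(X^2)$. For every solution on it, $g_P\mid\ell(P)$ for all $P\in\mathcal G$.

Suppose the line contained a point from each row. Then it would have the form $K=i+t(V-3)$ with $0\le i\le3$ and $t\in\mathbb Z$. Such a line has no point with $7\le k\le v/2$.

So the line misses some row $j$. Then $v-j$ divides the fixed non-zero integer $\prod_{i=0}^j\ell(i,j)$, which has size at most $X^{O(1)}$. By the divisor bound, the line contains at most $X^{o(1)}$ solutions.

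Summing over components and classes, the number of solutions is at most
$$X^{1-\eta+o(1)}\cdot X^{\eta/2+o(1)}\le X^{23/24+o(1)}.$$
This proves Theorem C. ∎

## References

1. E. Bombieri and J. Pila, The number of integral points on arcs and ovals, *Duke Math. J.* 59 (1989), 337–357.
2. P. J. Cameron and C. E. Praeger, Block-transitive $t$-designs, II: large $t$, in *Finite Geometry and Combinatorics*, LMS Lecture Note Series 191, 1993, 103–119.
3. P. Corvaja and U. Zannier, Integral points, divisibility between values and entire curves on surfaces, *Adv. Math.* 225 (2010).
4. D. R. Heath-Brown, The density of rational points on curves and surfaces, *Ann. of Math.* 155 (2002).
5. N. Howgrave-Graham, Approximate integer common divisors, in *Cryptography and Lattices*, LNCS 2146, 2001.
6. M. Huber, On the Cameron–Praeger conjecture, *J. Combin. Theory Ser. A* 117 (2010); arXiv:0904.3239.
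7. P. B. Kleidman and M. W. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, LMS Lecture Note Series 129, 1990.
8. A. Levin, Variations on a theme of Runge: effective determination of integral points on certain varieties, *J. Théor. Nombres Bordeaux* 20 (2008).
9. D. K. Ray-Chaudhuri and R. M. Wilson, On $t$-designs, *Osaka J. Math.* 12 (1975), 737–744.
10. X. Wang, Z. Huang and W. Liu, On the Cameron–Praeger conjecture for Steiner 6-designs, arXiv:2611.06081 (2026).
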